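\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\bff}{\mathbf{f}}

\title{Erd\H{o}s--Hajnal-type Theorems for Pair Constructions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A colouring of the triples of $[N]$ is a \emph{pair construction of complexity $q$} if the colour of each triple is determined by labels from $[q]$ attached to its three pairs. Stepping-up colourings have this form, as do the standard examples of non-universal $3$-graphs with small homogeneous sets.

We prove that a red/blue pair construction with no red clique of size $s$ and no blue clique of size $t$ has at most $q^{O(s^4t)}$ vertices. Hence there is always a homogeneous set of size $\Omega((\log N/\log q)^{1/5})$, where the Erd\H{o}s--Rado theorem gives only $\Omega(\log\log N)$. For fixed $s\geq 4$ and polylogarithmic complexity the bound becomes $2^{O(t\log t)}$, which is tight.

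For three colours we prove the bound $q^{t^{O(\log t)}}$, matching a construction of Conlon, Fox and Sudakov. Thus, among pair constructions of moderate complexity, double exponential Ramsey numbers first appear with four colours.
\end{abstract}

\section{Introduction}\label{sec:intro}

A \emph{homogeneous} set in a graph or hypergraph is a clique or an independent set. Erd\H{o}s and Hajnal \cite{EH} proved that forbidding any one induced subgraph raises the size of the homogeneous set guaranteed in an $N$-vertex graph from order $\log N$ to $2^{\Omega(\sqrt{\log N})}$. Much less is known for $3$-uniform hypergraphs ($3$-graphs). Let $r_3(s,t)$ be the least $N$ such that every red/blue colouring of the triples of $[N]$ has a red clique of size $s$ or a blue clique of size $t$. The published bounds \cite{ER,EHR,CFShyp} are
\begin{equation}\label{eq:known}
2^{\Omega(t^2)}\leq r_3(t,t)\leq 2^{2^{O(t)}}
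\qquad\text{and}\qquad
2^{\Omega(t\log t)}\leq r_3(s,t)\leq 2^{O(t^{s-2}\log t)},
\end{equation}
the latter for fixed $s\geq4$. Erd\H{o}s, Hajnal and Rado \cite{EHR} conjectured that $r_3(t,t)$ is double exponential, that is, that some $3$-graphs have no homogeneous set larger than $O(\log\log N)$. Conlon, Fox and Sudakov \cite{CFS} asked whether this can happen for \emph{non-universal} $3$-graphs, those which omit a fixed induced subgraph. Amir, Shapira and Tyomkyn \cite{AST} returned to this question and showed that it cannot happen when the omitted $3$-graph has a certain special form. Almost homogeneous sets are better understood, see \cite{AST,Mubayi}.

Apart from the uniformly random colouring, the examples behind these problems come from a single scheme. It was formalized by Conlon, Fox, Gunby, He, Mubayi, Suk and Verstra\"ete \cite[Section 4.1]{CFGHMSV}, who pointed out that it underlies the best known constructions for $3$-uniform Ramsey numbers.

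\begin{definition}\label{def:pair}
Let $q\geq2$. An $\ell$-colouring $\chi$ of the triples of $[N]$ is a \emph{pair construction of complexity $q$} if there are maps $\phi:\binom{[N]}{2}\to[q]$ and $g:[q]^3\to[\ell]$ such that
$$
\chi(xyz)=g\big(\phi(xy),\phi(xz),\phi(yz)\big)\qquad\text{for all } x<y<z .
$$
We call $\phi(xy)$ the \emph{label} of $xy$.
\end{definition}

The $3$-uniform parity example in \cite{AST} has complexity $2$. The $K_4^{(3)}$-free $3$-graphs on $t^{\Omega(t)}$ vertices in \cite{CFShyp,AST} have complexity polynomial in $t$. Stepping-up colourings of triples (see \cite{GRS}) have complexity $\log_2N$, the label of $xy$ being the highest binary digit in which $x$ and $y$ differ.

In this paper we determine how far such constructions can go. We do not settle the questions above for arbitrary $3$-graphs, or for arbitrary non-universal ones. Our results hold for every choice of $\phi$ and $g$, and allow $q$ to be much larger than any power of $\log N$.

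\subsection{Two colours}

A set on which $\phi$ is constant is homogeneous, so the multicolour Ramsey theorem for graphs gives a homogeneous $t$-set once $N\geq q^{qt}$. This says nothing when $q\geq\log N$, which is where stepping-up colourings lie. Our main result removes the factor $q$ from the exponent.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that for all $s,t\geq2$, every red/blue pair construction of complexity $q$ on $[N]$ with no red clique of size $s$ and no blue clique of size $t$ satisfies
$$
N\leq q^{Cs^4t}.
$$
In particular, every red/blue pair construction of complexity $q$ on $[N]$ has a homogeneous set of size $\Omega\big((\log N/\log q)^{1/5}\big)$.
\end{theorem}

So for every fixed $\epsilon>0$, complexity at most $\exp((\log N)^{1-\epsilon})$ forces a homogeneous set of size $(\log N)^{\Omega(1)}$. This is one exponential better than the Erd\H{o}s--Rado bound, and no construction of this kind can prove the Erd\H{o}s--Hajnal--Rado conjecture. Polylogarithmic homogeneous sets were previously known for $3$-graphs omitting a fixed clique \cite{ER,CFShyp}, for semi-algebraic $3$-graphs \cite{CFPSS}, and for $3$-graphs of bounded VC-dimension \cite{FPS,NSS}. None of these classes contains even all pair constructions of complexity $2$.

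Theorem \ref{thm:main} is linear in $t$ in the exponent. For pair constructions of polylogarithmic complexity it therefore closes the second gap in \eqref{eq:known}.

\begin{corollary}\label{cor:off}
Fix $s\geq4$ and $A\geq2$. The largest $N$ for which some pair construction on $[N]$ of complexity at most $(\log N)^A$ has no red clique of size $s$ and no blue clique of size $t$ is $2^{\Theta(t\log t)}$.
\end{corollary}

The Erd\H{o}s--Rado argument builds a homogeneous set one vertex at a time. We instead join two homogeneous sets $A$ and $B$ such that all pairs between them carry the same label. The join is red if the pairs inside $A$ and inside $B$ use only labels from two prescribed sets, and blue if they use only labels from the complementary sets. We measure the usefulness of a set of labels by a subadditive \emph{rank}, a relative of the Littlestone dimension \cite{Lit}. On each side red and blue share the available rank. Summing over the two sides, one of the colours receives essentially as much rank as we started with. Dependent random choice \cite{FS} allows us to build $A$ without using up the room needed for $B$.

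\subsection{Three colours}

With four colours, a stepping-up colouring of Erd\H{o}s and Hajnal (see \cite{GRS}) has $2^{2^{\Omega(t)}}$ vertices and no monochromatic $t$-set. With three colours, a stepping-up colouring of Conlon, Fox and Sudakov \cite{CFShyp} has $2^{t^{\Omega(\log t)}}$ vertices, and this has been taken as evidence that three colours also give double exponential growth. We show that their bound has the right form for pair constructions.

\begin{theorem}\label{thm:three}
Every $3$-coloured pair construction of complexity $q$ on $[N]$ with no monochromatic set of size $t$ satisfies
$$
\log N\leq t^{(6+o(1))\log_2t}\cdot\log q ,
$$
where the $o(1)$ term depends only on $t$.
\end{theorem}

Let $P_\ell(t)$ be the largest $N$ for which some $\ell$-coloured pair construction on $[N]$ of complexity at most $e^{\sqrt{\log N}}$ has no monochromatic $t$-set. The two theorems give three different growth rates.

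\begin{corollary}\label{cor:rates}
We have $P_2(t)=2^{t^{\Theta(1)}}$, $P_3(t)=2^{t^{\Theta(\log t)}}$, and $P_\ell(t)=2^{2^{\Theta(t)}}$ for every fixed $\ell\geq4$.
\end{corollary}

\subsection{Paper overview}

Section \ref{sec:proof} introduces the rank and proves Theorem \ref{thm:main}, except for a lemma on dividing the rank among the colours, which is proved in Section \ref{sec:rank}. Theorem \ref{thm:three} and the two corollaries are proved in Section \ref{sec:three}. In Section \ref{sec:concluding} we give two extensions and discuss what remains open. Logarithms are natural unless a base is shown, and we make no attempt to optimize constants.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Throughout this section and the next, we fix an $\ell$-coloured pair construction as in Definition \ref{def:pair}, and put
$$
Q=8^\ell q,\qquad n=\log_QN,\qquad D(k)=\sqrt{kn}+2 .
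$$
For non-empty sets $W'\subseteq W$ we write $\lambda(W,W')=\log_Q(|W|/|W'|)$, and think of this as the cost of passing from $W$ to $W'$. Two vertices are \emph{$c$-neighbours} if their pair has label $c$. For disjoint non-empty sets $X,Y$, let $d_c(X,Y)$ be the proportion of pairs in $X\times Y$ with label $c$. We write $X<Y$ if every element of $X$ is smaller than every element of $Y$. A \emph{$c$-split} of $U\subseteq[N]$ is a pair of non-empty sets $X,Y\subseteq U$ with $X<Y$ and $d_c(X,Y)\geq1/q$. The sets $X$ and $Y$ may be much smaller than $U$.

\begin{definition}[Rank]\label{def:rank}
Let $S\subseteq[q]$. For non-empty $U\subseteq[N]$ we define the \emph{rank} $\rk_S(U)$ and the \emph{robust rank} $\rho_S(U)$ by induction on $|U|$. If $U$ has no $c$-split with $c\in S$, then $\rk_S(U)=0$. Otherwise
$$
\rk_S(U)=1+\max_{(X,Y)}\ \min\{\rho_S(X),\rho_S(Y)\},
$$
where $(X,Y)$ ranges over all $c$-splits of $U$ with $c\in S$. In both cases
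$$
\rho_S(U)=\min_{\emptyset\neq U'\subseteq U}\big(\rk_S(U')+\lambda(U,U')\big).
$$
\end{definition}

Both quantities are non-negative, and both vanish when $S=\emptyset$. A split of a subset of $U$ is a split of $U$, so $\rk_S(U)$ is increasing in $U$. Since costs add along a chain of subsets, we also have
\begin{equation}\label{eq:robust}
\rk_S(W')\geq\rho_S(W')\geq\rho_S(W)-\lambda(W,W')\qquad\text{for all }\emptyset\neq W'\subseteq W .
\end{equation}

An \emph{$(S,i)$-clique} is a set of vertices all of whose pairs have labels in $S$ and all of whose triples have colour $i$. Given a vector $\bff=(f_1,\dots,f_\ell)$ of non-negative integers, we say that $(U,S)$ is \emph{$\bff$-free} if $U$ is non-empty and, for every $i$, contains no $(S,i)$-clique of size $f_i+1$. Define
$$
\Psi(\bff)=\max\{\rk_S(U):(U,S)\text{ is $\bff$-free}\},
$$
with $\max\emptyset=-\infty$. A single vertex is an $(S,i)$-clique, so $\Psi(\bff)=-\infty$ whenever some $f_i=0$. We write $\bff[i\to a]$ for the vector obtained from $\bff$ by replacing $f_i$ with $a$.

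The proof rests on two lemmas. The first gives a lower bound on the rank of the whole vertex set, and the second gives a recursion for $\Psi$.

\begin{lemma}\label{lem:start}
Every non-empty $U\subseteq[N]$ satisfies $\rk_{[q]}(U)\geq\log_Q|U|$. In particular, if $([N],[q])$ is $\bff$-free then $\Psi(\bff)\geq n$.
\end{lemma}

\begin{lemma}\label{lem:rec}
Suppose $\Psi(\bff)>0$. Then there are real numbers $x_1,\dots,x_\ell$ and $y_1,\dots,y_\ell$ with
\begin{equation}\label{eq:sums}
\sum_ix_i\geq\Psi(\bff)-\ell-1\qquad\text{and}\qquad\sum_iy_i\geq\Psi(\bff)-\ell-1
\end{equation}
such that for every colour $i$ and all integers $a,b\geq0$ with $a+b=f_i-1$,
\begin{equation}\label{eq:alt}
x_i\leq\Psi(\bff[i\to a])+D(\min\{a,b\})\qquad\text{or}\qquad y_i\leq\Psi(\bff[i\to b])+D(\min\{a,b\}).
\end{equation}
\end{lemma}

Note that the conclusion of Lemma \ref{lem:rec} is unchanged if all the $x_i$ are exchanged with the $y_i$.

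\begin{proof}[Proof of Theorem \ref{thm:main}]
Here $\ell=2$, colour $1$ is red, and $Q=64q\leq q^7$. We may assume that $n\geq1$. We will show that for all integers $f,h\geq0$,
\begin{equation}\label{eq:goal}
\Psi(f,h)\leq200f^2\sqrt{hn}.
\end{equation}
By Lemma \ref{lem:start}, this gives $n\leq\Psi(s-1,t-1)\leq200s^2\sqrt{tn}$. Hence $n\leq200^2s^4t$, and the theorem follows from $N=Q^n$.

We prove \eqref{eq:goal} by induction on $f+h$. It is trivial if $f=0$ or $h=0$, so let $f,h\geq1$. Put $\omega=200\sqrt{hn}$ and $r=\omega f^2$, and suppose for a contradiction that $\Psi(f,h)>r$. Take $x_1,x_2,y_1,y_2$ from Lemma \ref{lem:rec}.

We first bound the red values. Let $j$ be the largest element of $\{0,\dots,f-1\}$ with
$$
x_1>\Psi(j,h)+D(\min\{j,f-1-j\}).
$$
Such a $j$ exists because $\Psi(0,h)=-\infty$. Put $a=j+1$ and $b=f-a$. By \eqref{eq:alt} we have $y_1\leq\Psi(b,h)+D(\min\{a,b\})$, which forces $b\geq1$. So $a\leq f-1$, and the maximality of $j$ gives $x_1\leq\Psi(a,h)+D(\min\{a,b\})$. Exchanging the two sides if necessary, we may assume that $a\leq b$. The induction hypothesis now yields
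$$
x_1\leq\omega a^2+D(a)\qquad\text{and}\qquad y_1\leq\omega b^2+D(a).
$$

Let $u=a/f$, so that $0<u\leq1/2$. By \eqref{eq:sums}, the blue values satisfy
$$
x_2>(1-u^2)r-3-D(a)\qquad\text{and}\qquad y_2>(2u-u^2)r-3-D(a).
$$
Moreover,
$$
3+D(a)+D(h)=7+\sqrt{an}+\sqrt{hn}\leq10a^2\sqrt{hn}=0.05u^2r .
$$
Using also $2u-u^2\geq1.5u$, we obtain
\begin{equation}\label{eq:blue}
x_2>(1-1.05u^2)r+D(h)\qquad\text{and}\qquad y_2>1.45ur+D(h).
\end{equation}

Now let $b'=\lfloor2.1u^2h\rfloor$ and $a'=h-1-b'$. As $2.1u^2<1$, we have $0\leq a',b'<h$, and $a'<(1-2.1u^2)h$. By the induction hypothesis,
$$
\Psi(f,a')\leq r\sqrt{1-2.1u^2}\leq(1-1.05u^2)r
\qquad\text{and}\qquad
\Psi(f,b')\leq\sqrt{2.1}\,ur\leq1.45ur .
$$
Together with \eqref{eq:blue}, this shows that both alternatives in \eqref{eq:alt} fail for $i=2$ and the pair $(a',b')$, a contradiction.
\end{proof}

We turn to the proofs of the two lemmas.

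\begin{proof}[Proof of Lemma \ref{lem:start}]
We use induction on $|U|$, the case $|U|=1$ being trivial. If $|U|\geq2$, let $X$ consist of the first $\lfloor|U|/2\rfloor$ elements of $U$ and let $Y=U\setminus X$. Then $(X,Y)$ is a $c$-split, where $c$ is the most frequent label between $X$ and $Y$. By induction, every non-empty $X'\subseteq X$ satisfies $\rk_{[q]}(X')+\lambda(X,X')\geq\log_Q|X|$. Hence $\rho_{[q]}(X)\geq\log_Q|X|$, and likewise for $Y$. It follows that $\rk_{[q]}(U)\geq1+\log_Q(|U|/3)\geq\log_Q|U|$.
\end{proof}

Lemma \ref{lem:rec} needs two ingredients. The first divides the rank among the colours, and is proved in Section \ref{sec:rank}.

\begin{lemma}\label{lem:divide}
Suppose $\rk_S(U)>0$. Then there is a label $c\in S$ with the following property. For $i\in[\ell]$ let
$$
L_i=\{e\in S:g(e,c,c)=i\}\qquad\text{and}\qquad R_i=\{e\in S:g(c,c,e)=i\}.
$$
There are non-empty sets $X_i,Y_i\subseteq U$, for $i\in[\ell]$, such that $X_i<Y_i$, $d_c(X_i,Y_i)\geq1/Q$, and
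$$
\sum_i\rho_{L_i}(X_i)\geq\rk_S(U)-\ell-1,\qquad\sum_i\rho_{R_i}(Y_i)\geq\rk_S(U)-\ell-1 .
$$
\end{lemma}

The second is a standard application of dependent random choice \cite{FS}. We need its conclusion for \emph{every} small subset, since we will have no control over which clique the induction finds.

\begin{lemma}\label{lem:drc}
Let $X,Y\subseteq[N]$ be disjoint non-empty sets with $d_c(X,Y)\geq1/Q$, and let $k\geq0$ be an integer. Then there is a non-empty $X'\subseteq X$ with $\lambda(X,X')\leq D(k)$ such that every $k+1$ vertices of $X'$ have at least $Q^{-D(k)}|Y|$ common $c$-neighbours in $Y$.
\end{lemma}

\begin{proof}
Let $m=\lfloor\sqrt{kn}\rfloor+1$, so that $m+1\leq D(k)$ and $mD(k)\geq kn+2m$. Choose $m$ vertices of $Y$ uniformly and independently, and let $X_0$ be the set of their common $c$-neighbours in $X$. By convexity, $\mathbb{E}|X_0|\geq Q^{-m}|X|$.

Call a $(k+1)$-subset of $X$ \emph{bad} if it has fewer than $Q^{-D(k)}|Y|$ common $c$-neighbours in $Y$. Since $|X|\leq Q^n$, the expected number of bad subsets of $X_0$ is at most
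$$
|X|^{k+1}Q^{-mD(k)}\leq|X|\,Q^{kn}Q^{-kn-2m}=Q^{-2m}|X|.
$$
Delete one vertex from each bad subset of $X_0$. For some outcome, the remaining set $X'$ has size at least $(Q^{-m}-Q^{-2m})|X|\geq Q^{-m-1}|X|$, as required.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:rec}]
Let $(U,S)$ be $\bff$-free with $\rk_S(U)=\Psi(\bff)$. Apply Lemma \ref{lem:divide}, and put $x_i=\rho_{L_i}(X_i)$ and $y_i=\rho_{R_i}(Y_i)$. Then \eqref{eq:sums} holds. Suppose that both alternatives in \eqref{eq:alt} fail for some $i,a,b$. We treat the case $a\leq b$. In the other case the same argument applies, starting from $Y_i$ instead of $X_i$.

Apply Lemma \ref{lem:drc} to $(X_i,Y_i)$ with $k=a$ to obtain $X'\subseteq X_i$. By \eqref{eq:robust},
$$
\rk_{L_i}(X')\geq x_i-D(a)>\Psi(\bff[i\to a]),
$$
so $(X',L_i)$ is not $\bff[i\to a]$-free. It is $\bff$-free, because $X'\subseteq U$ and $L_i\subseteq S$. Hence $X'$ contains an $(L_i,i)$-clique $A$ of size $a+1$.

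Let $Y'$ be the set of common $c$-neighbours of $A$ in $Y_i$. Then $Y'$ is non-empty and $\lambda(Y_i,Y')\leq D(a)$, so
$$
\rk_{R_i}(Y')\geq y_i-D(a)>\Psi(\bff[i\to b]).
$$
As before, $Y'$ contains an $(R_i,i)$-clique $B$ of size $b+1$.

We have $A<B$, and every pair between $A$ and $B$ has label $c\in S$. A triple with two vertices in $A$ and one in $B$ has colour $g(e,c,c)$ for some $e\in L_i$. A triple with one vertex in $A$ and two in $B$ has colour $g(c,c,e)$ for some $e\in R_i$. In both cases the colour is $i$. Thus $A\cup B$ is an $(S,i)$-clique in $U$ of size $a+b+2=f_i+1$, a contradiction.
\end{proof}

\section{Dividing the rank among the colours}\label{sec:rank}

This section proves Lemma \ref{lem:divide}. We first show that the rank is subadditive in the set of labels, and then separate the colours one at a time.

\subsection{Subadditivity}

\begin{claim}\label{cl:sub}
For all $S,T\subseteq[q]$ and non-empty $U\subseteq[N]$ we have $\rk_{S\cup T}(U)\leq\rk_S(U)+\rk_T(U)$.
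\end{claim}

\begin{proof}
We use induction on $|U|$, and may assume that $\rk_{S\cup T}(U)>0$. Let $(X,Y)$ be a $c$-split attaining the maximum in the definition of $\rk_{S\cup T}(U)$. By symmetry we may assume that $c\in S$. Let $W$ be whichever of $X,Y$ has the smaller value of $\rho_S$, and choose $W'\subseteq W$ with $\rho_S(W)=\rk_S(W')+\lambda(W,W')$. Then $\rk_S(U)\geq1+\rho_S(W)$. Since $|W'|<|U|$, the induction hypothesis gives
\begin{align*}
\rk_{S\cup T}(U)&\leq1+\rk_{S\cup T}(W')+\lambda(W,W')\\
&\leq1+\rho_S(W)+\rk_T(W')\leq\rk_S(U)+\rk_T(U).\qedhere
\end{align*}
\end{proof}

For the robust rank, the corresponding inequality holds after passing to a subset.

\begin{claim}\label{cl:peel}
For all $S,T\subseteq[q]$ and non-empty $W\subseteq[N]$, there is a non-empty $W'\subseteq W$ with
$$
\rho_T(W')\geq\rho_{S\cup T}(W)-\rho_S(W).
$$
\end{claim}

\begin{proof}
Choose $W'\subseteq W$ with $\rho_S(W)=\rk_S(W')+\lambda(W,W')$, and let $W''\subseteq W'$ be non-empty. By Claim \ref{cl:sub} and the inequality $\rk_S(W'')\leq\rk_S(W')$,
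\begin{align*}
\rk_T(W'')+\lambda(W',W'')&\geq\rk_{S\cup T}(W'')-\rk_S(W')+\lambda(W,W'')-\lambda(W,W')\\
&\geq\rho_{S\cup T}(W)-\rho_S(W).\qedhere
\end{align*}
\end{proof}

\subsection{Proof of Lemma \ref{lem:divide}}

The subset in Claim \ref{cl:peel} may be very small. We therefore apply the claim only to sets in which every vertex has many $c$-neighbours on the other side.

\begin{proof}
Let $(A_1,B_1)$ be a $c$-split, with $c\in S$, attaining the maximum in the definition of $\rk_S(U)$. Then
\begin{equation}\label{eq:first}
\rho_S(A_1),\ \rho_S(B_1)\geq\rk_S(U)-1 .
\end{equation}
Write $L_{\geq i}=L_i\cup\dots\cup L_\ell$ and $R_{\geq i}=R_i\cup\dots\cup R_\ell$. Both sets equal $S$ for $i=1$ and are empty for $i=\ell+1$. Put $\delta_i=8^{1-i}/q$, so that $\delta_i/8\geq1/Q$ for $i\leq\ell$.

Suppose that $i\leq\ell$ and that we have non-empty sets $A_i<B_i$ in $U$ with $d_c(A_i,B_i)\geq\delta_i$. Consider the bipartite graph of pairs with label $c$ between them. Repeatedly delete any vertex of $A_i$ whose current degree is less than $\delta_i|B_i|/4$, and any vertex of $B_i$ whose current degree is less than $\delta_i|A_i|/4$. Fewer than half of the edges are lost, so non-empty sets $X_i\subseteq A_i$ and $B_i'\subseteq B_i$ remain. Considering the degree of any vertex of $B_i'$, we see that $|X_i|\geq\delta_i|A_i|/4$. Hence $\lambda(A_i,X_i)\leq1$. By Claim \ref{cl:peel} and \eqref{eq:robust}, there is a non-empty $A_{i+1}\subseteq X_i$ with
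\begin{equation}\label{eq:left}
\rho_{L_{\geq i+1}}(A_{i+1})\geq\rho_{L_{\geq i}}(A_i)-1-\rho_{L_i}(X_i).
\end{equation}

There are at least $\delta_i|A_{i+1}||B_i|/4$ edges between $A_{i+1}$ and $B_i'$. Let $Y_i$ be the set of vertices of $B_i'$ with at least $\delta_i|A_{i+1}|/8$ neighbours in $A_{i+1}$. The other vertices of $B_i'$ account for at most $\delta_i|A_{i+1}||B_i|/8$ of these edges, so $|Y_i|\geq\delta_i|B_i|/8$. Hence $\lambda(B_i,Y_i)\leq1$. Again by Claim \ref{cl:peel} and \eqref{eq:robust}, there is a non-empty $B_{i+1}\subseteq Y_i$ with
\begin{equation}\label{eq:right}
\rho_{R_{\geq i+1}}(B_{i+1})\geq\rho_{R_{\geq i}}(B_i)-1-\rho_{R_i}(Y_i).
\end{equation}

Every vertex of $Y_i$ has at least $\delta_i|A_i|/4$ neighbours in $X_i$, so $d_c(X_i,Y_i)\geq\delta_i/4\geq1/Q$. By the definition of $Y_i$ we also have $d_c(A_{i+1},B_{i+1})\geq\delta_i/8=\delta_{i+1}$, so the construction can continue.

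Finally, sum each of \eqref{eq:left} and \eqref{eq:right} over $i\in[\ell]$. Using \eqref{eq:first} and $\rho_\emptyset=0$, we obtain the two required inequalities.
\end{proof}

\section{Proofs of Theorem \ref{thm:three} and Corollaries \ref{cor:off} and \ref{cor:rates}}\label{sec:three}

With three colours, either some colour has substantial rank on both sides of a split, or one side is dominated by a single colour. In the first case we can double a clique, and in the second we can add a vertex at almost no cost. A dichotomy of the same shape drives the proof of the Erd\H{o}s--Hajnal theorem \cite{EH}. It fails for four colours, since each side can then be shared by its own two colours.

\begin{proof}[Proof of Theorem \ref{thm:three}]
Now $\ell=3$ and $Q=512q\leq q^{10}$, and we may again assume that $n\geq1$. Let $\beta(k)$ be the number of binary digits of $k$, with $\beta(0)=0$. Put $M=4(t+1)$ and $\omega=48t^{3/2}\sqrt n$. We claim that for every $\bff\in\{0,\dots,t\}^3$,
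\begin{equation}\label{eq:goal3}
\Psi(\bff)\leq\omega\,(1+1/t)^{f_1+f_2+f_3}\,M^{\beta(f_1)+\beta(f_2)+\beta(f_3)} .
\end{equation}
We use induction on $f_1+f_2+f_3$, and may assume that all $f_i$ are positive. Let $r$ be the right-hand side of \eqref{eq:goal3}, suppose that $\Psi(\bff)>r$, and take $x_i,y_i$ from Lemma \ref{lem:rec}.

For each $i$, apply \eqref{eq:alt} with $a=\lfloor f_i/2\rfloor$ and $b=f_i-1-a\leq a$. Since $\beta(b)\leq\beta(a)=\beta(f_i)-1$, the induction hypothesis gives
$$
\min\{x_i,y_i\}\leq r/M+D(t).
$$
For two of the three colours this minimum is attained on the same side. By symmetry we may assume that $x_1,x_2\leq r/M+D(t)$. Then \eqref{eq:sums} gives
$$
x_3>r-4-2r/M-2D(t).
$$
Next apply \eqref{eq:alt} with $i=3$, $a=f_3-1$ and $b=0$. The second alternative is impossible, so by induction
$$
x_3\leq\frac{r}{1+1/t}+2=r-\frac{r}{t+1}+2 .
$$
Comparing the two bounds on $x_3$ gives
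$$
\frac{r}{2(t+1)}<6+2D(t)\leq12\sqrt{tn}.
$$
Hence $r<\omega$, which is absurd. This proves \eqref{eq:goal3}.

By Lemma \ref{lem:start},
$$
n\leq\Psi(t-1,t-1,t-1)\leq48e^3t^{3/2}(4t+4)^{3\log_2t+3}\sqrt n .
$$
Therefore $n\leq t^{(6+o(1))\log_2t}$, and the theorem follows from $\log N\leq10n\log q$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:off}]
Theorem \ref{thm:main} gives $\log N=O(t\log\log N)$, and hence $\log N=O(t\log t)$. For the lower bound we use the construction of \cite{CFShyp}, in the form given in the proof of \cite[Theorem 1.2]{AST}. There the labels are the vertices of a triangle-free graph on $q$ vertices, where $q=\Omega(t)$ and $q=O(t^2)$, and a triple $x<y<z$ is red if $\phi(xy)$ and $\phi(xz)$ are adjacent. For suitable choices of the graph and of $\phi$, this gives a colouring on $N=q^{\Theta(t)}$ vertices with no red clique of size $4$ and no blue clique of size $t$. For large $t$ we have $q\leq(\log N)^2$.
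\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rates}]
If $\log q\leq\sqrt{\log N}$, then Theorem \ref{thm:main} gives $\log N=O(t^{10})$ for two colours, and Theorem \ref{thm:three} gives $\log N\leq t^{O(\log t)}$ for three. For $\ell\geq4$ the upper bound is the Erd\H{o}s--Rado theorem \cite{ER}.

For the lower bound on $P_2(t)$, take a $2$-colouring $\phi$ of the pairs of a set of size $2^{\Omega(t)}$ with no monochromatic $(t-1)$-set, and give $x<y<z$ the colour $\phi(xy)$. The other two lower bounds come from the stepping-up colourings quoted before Theorem \ref{thm:three}, which have complexity $\log_2N$.
\end{proof}

\section{Concluding Remarks}\label{sec:concluding}

Adding independent randomness on the triples does not lead to double exponential lower bounds either. The following model contains both the red/blue pair constructions and the uniformly random colouring.

\begin{proposition}
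There is an absolute constant $C'$ with the following property. Let $q\geq2$, $\phi:\binom{[N]}2\to[q]$ and $p:[q]^3\to[0,1]$. Colour each triple $x<y<z$ independently, red with probability $p(\phi(xy),\phi(xz),\phi(yz))$ and blue otherwise. If $N\geq q^{C't^5}$, then there is a homogeneous $t$-set with probability at least $1-e^{-N^{1/4}}$.
\end{proposition}

\begin{proof}
Giving each triple its more likely colour, with ties going to red, yields a pair construction. Take $\lfloor\sqrt N\rfloor$ disjoint intervals of length $\lfloor\sqrt N\rfloor$. If $C'$ is large, Theorem \ref{thm:main} gives a $t$-set in each interval that is homogeneous in this pair construction. In the random colouring these sets are homogeneous independently, each with probability at least $2^{-t^3}$. The result follows since $2^{-t^3}\lfloor\sqrt N\rfloor\geq N^{1/4}$.
\end{proof}

Our proofs never inspect a triple $x<y<z$ in which $\phi(xz)$ differs from both $\phi(xy)$ and $\phi(yz)$. Theorems \ref{thm:main} and \ref{thm:three} therefore remain true if all such triples are recoloured arbitrarily. At a small cost, the colour of each remaining triple may also depend on its third pair in an arbitrary way.

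\begin{proposition}
Let $\chi$ be a red/blue colouring of the triples of $[N]$ with no homogeneous $t$-set. Suppose there are a labelling $\phi:\binom{[N]}2\to[q]$ and red/blue colourings $\alpha_c,\gamma_c$ of the pairs, for $c\in[q]$, such that for all $x<y<z$,
$$
\chi(xyz)=\alpha_c(xy)\ \text{ if }\phi(xz)=\phi(yz)=c,\qquad
\chi(xyz)=\gamma_c(yz)\ \text{ if }\phi(xy)=\phi(xz)=c .
$$
Then $\log N=O(t^5(t+\log q))$.
\end{proposition}

\begin{proof}
We list the changes to the proof of Theorem \ref{thm:main}. Put $Q=64\cdot4^tq$. Let $S$ now be a set of pairs, equipped with a threshold $p>0$. The density $d_c$ and the $c$-neighbours refer only to pairs in $S$, a $c$-split is required to have density at least $p$, and all pairs of an $(S,i)$-clique must lie in $S$. The rank is defined using $c$-splits for all $c\in[q]$. Lowering $p$ can only increase $\rk_S$ and $\rho_S$. Claims \ref{cl:sub} and \ref{cl:peel} hold with the same proofs when the threshold of $S\cup T$ is the sum of those of $S$ and $T$, since a split for $S\cup T$ is then a split for $S$ or for $T$.

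For $f,h\leq t$, define $\Psi(f,h)$ using the threshold $p=2^{f+h-2t}/q$, which lies between $64/Q$ and $1/q$. Lemma \ref{lem:start} holds for the set of all pairs. In Lemma \ref{lem:divide}, take $\delta_i=8^{1-i}p$, and let $L_i$ and $R_i$ consist of the pairs of $S$ with colour $i$ under $\alpha_c$ and $\gamma_c$ respectively, each with threshold $p/2$. In the last step of its proof take $A_3=X_2$ and $B_3=Y_2$. Each vector on the right of \eqref{eq:alt} has a smaller sum than $(f,h)$, so its threshold is at most $p/2$, and the proof of Lemma \ref{lem:rec} goes through. The derivation of \eqref{eq:goal} uses only that lemma, so $\log_QN=O(t^5)$.
\end{proof}

The best exponent in the diagonal case of Theorem \ref{thm:main} is tied to graph Ramsey numbers. Take a graph on $m$ vertices with no homogeneous set of size $d+1$, and identify its vertices with the binary digits of the numbers $0,\dots,2^m-1$. Colour $x<y<z$ red if the stepping-up labels of $xy$ and $yz$ are adjacent. In a homogeneous set of more than $2^d$ numbers, repeatedly split at the highest differing digit and keep the larger part. The first $d+1$ digits at which we split would form a homogeneous set in the graph, so there is no such set of numbers. Consequently, a bound $N\leq q^{O(t^\kappa)}$ would imply $r_2(d,d)\leq2^{(\kappa+o(1))d}$.

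Finally, our argument uses the structure of a pair construction to ensure that all vertices of the clique $A$ have the same link on the set $Y'$ in which $B$ is then found, and vice versa. In an arbitrary $3$-graph these links may differ, and we do not know how to keep the rank of their intersection large. The results above nevertheless lead us to conjecture that for every $3$-graph $\mathcal F$ there is $c>0$ such that every induced $\mathcal F$-free $3$-graph on $N$ vertices has a homogeneous set of size $(\log N)^c$.

\end{document}
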